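\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\def\surf{{\mathcal L}}
\def\bu{{\mathbf u}}
\def\ii{{\rm i}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Algebro-geometric solutions of the Schlesinger systems:\\
a short proof of the Dragovi\'c--Shramchenko formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Dragovi\'c and Shramchenko which
expresses solutions of rank two Schlesinger systems through a differential of
the third kind with constant periods on a hyperelliptic curve. A fundamental
matrix of the associated Fuchsian system is written in closed form, using the
integral of this differential and one rational function on the curve. The
theorem is then read off from two terms of its expansion at each ramification
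point. Neither variational formulas nor theta-functions are needed.
\end{abstract}

\tableofcontents

\section{Introduction}

Families of solutions of the rank two Schlesinger system attached to
hyperelliptic curves were found by Deift, Its, Kapaev and Zhou \cite{DIKZ} and
by Kitaev and Korotkin \cite{KiKo}, who solved an inverse monodromy problem in
theta-functions. Dragovi\'c and Shramchenko \cite{DS}, starting from Hitchin's
work on the Poncelet polygons \cite{Hitchin}, obtained formulas of another
kind, in which the solution is expressed through the values of Abelian
differentials at the ramification points. The purpose of this paper is to give
a short proof of their formulas.

The Schlesinger system for matrices
$A^{(1)},\dots,A^{(2g+1)}\in sl(2,\mathbb C)$ depending on distinct points
$u_1,\dots,u_{2g+1}\in\mathbb C$ is
\begin{equation}
\label{Schlesinger}
\frac{\partial A^{(n)}}{\partial u_k}=\frac{[A^{(k)},A^{(n)}]}{u_k-u_n}
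\quad (n\neq k),
\qquad\quad
\frac{\partial A^{(k)}}{\partial u_k}
=-\sum_{n\neq k}\frac{[A^{(k)},A^{(n)}]}{u_k-u_n}.
\end{equation}
The solution of \cite{DS} is built from a differential $\Omega$ of the third
kind on the curve
\begin{equation}
\label{curve}
v^2=(u-u_1)\cdots(u-u_{2g+1}).
\end{equation}
The $2g$ poles of $\Omega$ move with the branch points in such a way that its
periods stay constant. We recall the result as Theorem \ref{thm_main} below. In
\cite{DS} it is Theorem 3, and it is proved by substitution into
\eqref{Schlesinger}: the poles and the values of $\Omega$ are differentiated by
means of the Rauch variational formulas, and the equations are checked entry by
entry with the help of a series of residue identities (Lemmas 4--11 there). We
are not aware of another proof in the literature.

Our observation is that the Fuchsian system with residues $A^{(n)}$ has the
fundamental matrix
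\begin{equation}
\label{Phi}
\Phi=\sqrt{\frac{U(u)}{v}}
\begin{pmatrix}
e^{S} & e^{-S}\\[2pt] h(P)\,e^{S} & h(P^*)\,e^{-S}
\end{pmatrix},
\qquad S=\frac14\int_{P^*}^{P}\Omega .
\end{equation}
Here $P=(u,v)$ and $P^*=(u,-v)$, the roots of the polynomial $U$ are the
projections of the poles of $\Omega$, and $h$ is the rational function on the
curve given by \eqref{h}. We show that $\Phi$ has constant monodromy, expand it
at the branch points, and apply Liouville's theorem. The derivatives of
$\Omega$ and of its poles with respect to the branch points never have to be
computed.

Several ingredients come from earlier work. The passage from a matrix with
constant monodromy to equations \eqref{Schlesinger} is classical
\cite{Schlesinger,JMU}. It is also the route of \cite{DIKZ,KiKo}, and the
device of forming two columns from the values of one vector function on the two
sheets is taken from \cite{KiKo}. In that paper the entries are products of
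theta-functions and invertibility is proved by counting the zeros of the
determinant, while for \eqref{Phi} the determinant is $-1$ by inspection. The
construction closest to ours is that of Kuijlaars and Mo \cite{KM}, who replace
theta-functions by exponentials of integrals of the third kind in a
Riemann--Hilbert problem on a fixed real hyperelliptic curve. Girand
\cite{Girand} and Komyo \cite{Komyo} obtain algebraic solutions of Garnier
systems by the related method of pushing a diagonal connection down from a
double covering. For points of finite order on an elliptic curve, a power of
$e^{S}$ is the function used by Hitchin \cite{Hitchin}. Finally, $h$ is made of
the Jacobi--Mumford polynomials of a divisor \cite{Mumford}. What we add is the
particular matrix \eqref{Phi} and the fact that its expansions give exactly the
matrices of \cite{DS}. The proof uses no result of the papers just listed; from
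the theory of Riemann surfaces it needs only the basic properties of normalized
Abelian differentials.

The paper is organized in the following way. In Section \ref{sect_curves}, we
define $\Omega$ and find its periods. In Section \ref{sect_main}, we state and
prove the theorem for every genus $g\geq1$. In Section \ref{sect_elliptic}, we
specialize it to elliptic curves and the Painlev\'e VI equation.

\section{Hyperelliptic curves and the differential $\Omega$}
\label{sect_curves}

\subsection{Local parameters}

Let $\surf$ be the compact Riemann surface of genus $g\geq 1$ of the curve
\eqref{curve}. Its ramification points over the $u$-sphere are $P_n=(u_n,0)$
and $P_\infty$. As local parameter we take $\xi=\sqrt{u-u_n}$ at $P_n$,
$\xi=u^{-1/2}$ at $P_\infty$, and $u$ at any other point. The {\it value} of a
differential at a point is the value of its coefficient in this parameter.

Near a ramification point, the involution $P\mapsto P^*$ is $\xi\mapsto-\xi$,
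the function $u$ is even in $\xi$, and $v$ is odd. With $\phi=du/v$ we have
\begin{equation}
\label{v_local}
v=\frac{2\xi}{\phi(P_n)}\bigl(1+O(\xi^2)\bigr)\quad\mbox{at } P_n,
\qquad\quad
v=\xi^{-2g-1}\bigl(1+O(\xi^2)\bigr)\quad\mbox{at } P_\infty .
\end{equation}
The second formula fixes the sign of $\xi$ at $P_\infty$. This is the sign used
in \cite{DS}, for which $u^{g-1}\phi$ has the value $-2$ at $P_\infty$. The
sign of $\xi$ at $P_n$ will not matter.

\subsection{Jacobi inversion and the periods of $\Omega$}
\label{sect_periods}

Choose a canonical homology basis $\{a_k,b_k\}_{k=1}^g$. Let
$\omega=(\omega_1,\dots,\omega_g)^t$ be the holomorphic differentials with
$\oint_{a_k}\omega_j=\delta_{jk}$, and let $\mathbb B$ be the symmetric matrix
of their $b$-periods. Given constant vectors $c_1,c_2\in\mathbb C^g$, take
points $Q_1,\dots,Q_g$ and paths $\gamma_j$ from $P_\infty$ to $Q_j$ such that
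\begin{equation}
\label{inversion}
\sum_{j=1}^g\int_{\gamma_j}\omega=c_1+\mathbb Bc_2 .
\end{equation}
We make the same assumption as in \cite{DS}, where it appears as conditions
(i)--(iii):
\begin{equation}
\label{assumption}
\mbox{the numbers } q_j=u(Q_j) \mbox{ are finite, distinct, and different from }
u_1,\dots,u_{2g+1}.
\end{equation}
Then $\det(\omega_i(Q_j))$ is a nonzero multiple of the Vandermonde determinant
of the $q_j$. By the implicit function theorem, \eqref{inversion} defines the
$Q_j$ as holomorphic functions of $\bu=(u_1,\dots,u_{2g+1})$ in a small ball in
which \eqref{assumption} continues to hold. From now on $\bu$ varies in such a
ball, and all contours are deformed continuously with it.

Let $\Omega_{Q_jQ_j^*}$ be the normalized differential of the third kind
associated with the path $\gamma_j-\gamma_j^*$ from $Q_j^*$ to $Q_j$. Its only
singularities are simple poles at $Q_j$ and $Q_j^*$ with residues $1$ and $-1$.
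The normalization and the Riemann bilinear relations (see
\cite[Chapter I]{Fay}) give, modulo $2\pi\ii\,\mathbb Z$,
\begin{equation*}
\oint_{a_k}\Omega_{Q_jQ_j^*}\equiv0,
\qquad
\oint_{b_k}\Omega_{Q_jQ_j^*}\equiv2\pi\ii\int_{\gamma_j-\gamma_j^*}\omega_k
=4\pi\ii\int_{\gamma_j}\omega_k ,
\end{equation*}
where we used that holomorphic differentials are odd under the involution.
Following \cite{DS}, put
\begin{equation}
\label{Omega}
\Omega=\sum_{j=1}^g\Omega_{Q_jQ_j^*}-4\pi\ii\,c_2^t\,\omega .
\end{equation}
This differential is the sum of $\sum_j v(Q_j)\,\phi/(u-q_j)$ and a holomorphic
differential whose $a$-periods are holomorphic in $\bu$. Therefore $\Omega$ is
odd under the involution and depends holomorphically on $\bu$. By
\eqref{inversion},
\begin{equation}
\label{periods}
\oint_{a_k}\Omega\equiv-4\pi\ii\,c_{2k},
\qquad
\oint_{b_k}\Omega\equiv4\pi\ii\,c_{1k}
\qquad({\rm mod}\;2\pi\ii\,\mathbb Z).
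\end{equation}
Since the residues are $\pm1$, it follows by continuity that {\it the integral
of $\Omega$ over any closed contour avoiding the poles is independent of}
$\bu$.

\section{Fundamental matrix and the Schlesinger system}
\label{sect_main}

\subsection{Solution of the Schlesinger system}

Introduce the polynomial $U$ and the holomorphic differentials $v_1,\dots,v_g$
by
\begin{equation*}
U(u)=\prod_{j=1}^g(u-q_j),
\qquad
v_j=\frac{\phi}{\phi(Q_j)}\prod_{i\neq j}\frac{u-q_i}{q_j-q_i},
\end{equation*}
and for $n=1,\dots,2g+1$ put
\begin{equation}
\label{entries}
A_{12}^{(n)}=\frac14\,\Omega(P_n)\,\phi(P_n)\,U(u_n),
\qquad
\beta_n=\frac14\,\Omega(P_n)\sum_{j=1}^gv_j(P_n)
-\frac12\,\Omega(P_\infty)\,A_{12}^{(n)} .
\end{equation}

\begin{theorem}[Dragovi\'c and Shramchenko \cite{DS}]
\label{thm_main}
Let $g\geq1$, and let $c_1,c_2\in\mathbb C^g$ be constant vectors for which
\eqref{assumption} holds. Then the matrices
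\begin{equation}
\label{An}
A^{(n)}=
\begin{pmatrix}
-\dfrac14-\dfrac{\beta_n}{2} & A_{12}^{(n)}\\[12pt]
-\dfrac{\beta_n+\beta_n^2}{4A_{12}^{(n)}} & \dfrac14+\dfrac{\beta_n}{2}
\end{pmatrix},
\qquad n=1,\dots,2g+1,
\end{equation}
satisfy the Schlesinger system \eqref{Schlesinger}, and
$A^{(\infty)}:=-\sum_nA^{(n)}=\diag(\frac14,-\frac14)$.
\end{theorem}

\begin{remark}
{\rm By \eqref{beta_h} below, the denominator in \eqref{An} cancels. The
theorem is understood with this cancellation made, and so it also covers the
points where some $A_{12}^{(n)}$ vanishes.}
\end{remark}

\subsection{Proof of Theorem \ref{thm_main}}

Let $V(u)$ be the polynomial of degree at most $g-1$ with $V(q_j)=v(Q_j)$ for
all $j$, and let
\begin{equation}
\label{h}
h(P)=\frac{v+V(u)}{2\,U(u)}-\frac{\Omega(P_\infty)}{4}.
\end{equation}
This function has a simple pole at $Q_j$ and is regular at $Q_j^*$. As
$\phi(Q_j)=1/v(Q_j)$, the Lagrange interpolation formula gives
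$\sum_jv_j=V\phi$, and the definition of $\beta_n$ becomes
\begin{equation}
\label{beta_h}
\beta_n=2A_{12}^{(n)}\,h(P_n).
\end{equation}
Thus the $(21)$-entry of \eqref{An} is $-\frac12h(P_n)(1+\beta_n)$. The matrix
$K_n$ in the next formula has determinant one by \eqref{beta_h}, and
multiplying out we find
\begin{equation}
\label{KTK}
A^{(n)}=K_nTK_n^{-1},
\qquad
K_n=\begin{pmatrix}1&2A_{12}^{(n)}\\[2pt] h(P_n)&1+\beta_n\end{pmatrix},
\qquad
T=\begin{pmatrix}-\frac14&0\\[2pt] 0&\frac14\end{pmatrix}.
\end{equation}

Now consider the matrix $\Phi$ defined by \eqref{Phi} for finite $u$ different
from all $u_n$ and $q_j$. A {\it branch} of $\Phi$ is given by three choices: a
point $P$ over $u$, a path from $P^*$ to $P$ avoiding the poles of $\Omega$,
and a sign of the square root. Every branch is locally a holomorphic function
of $(u,\bu)$, and
\begin{equation}
\label{det}
\det\Phi=\frac{U}{v}\,\bigl(h(P^*)-h(P)\bigr)=-1 .
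\end{equation}
The next three lemmas describe the monodromy of $\Phi$ and its behaviour at the
excluded points. In them, ``holomorphic'' means jointly holomorphic in $u$ and
$\bu$.

\begin{lemma}
\label{lemma_branches}
Any two branches of $\Phi$ differ by multiplication on the right by a matrix
independent of $u$ and $\bu$.
\end{lemma}
{\it Proof.} A change of the sign of the root multiplies $\Phi$ by $-1$. A
change of the path multiplies $\Phi$ on the right by
$\diag(e^{p/4},e^{-p/4})$, where $p$ is the integral of $\Omega$ over a closed
contour; this is a constant by Section \ref{sect_periods}. Replacing $P$ by
$P^*$ and reversing the path changes the signs of $v$ and $S$, and so it
interchanges the columns of $\Phi$ and multiplies them by $\pm\ii$.
$\Box$

\begin{lemma}
\label{lemma_q}
The branches of $\Phi$ extend holomorphically to $u=q_j$.
\end{lemma}
{\it Proof.} By Lemma \ref{lemma_branches} we may take $P$ near $Q_j$. Since
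$\Omega$ is odd, $dS=\Omega/2$ on the curve, so $S-\frac12\log(u-q_j)$ is
holomorphic. Hence each of $e^{S}$ and $\sqrt{U/v}$ is $(u-q_j)^{1/2}$ times a
nonvanishing holomorphic function. Up to holomorphic factors, the columns of
$\Phi$ are therefore $(u-q_j)\,(1,h(P))^t$ and $(1,h(P^*))^t$. Both are
holomorphic, because $h$ has a simple pole at $Q_j$ and none at $Q_j^*$.
$\Box$

\begin{lemma}
\label{lemma_local}
Let $C=\frac12\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$. For
suitable branches of $\Phi$ we have
\begin{equation*}
\Phi\,C=G_n(u)\,(u-u_n)^{T}\quad\mbox{near } u=u_n,
\qquad\quad
\Phi\,C=G_\infty(u)\,u^{T}\quad\mbox{near } u=\infty,
\end{equation*}
where $G_n$ and $G_\infty$ are holomorphic at these points. Moreover,
$G_n(u_n)=K_nD_n$ with an invertible diagonal matrix $D_n$, and
$G_\infty(\infty)=\diag(1,\frac12)$.
\end{lemma}
{\it Proof.} Let $R$ be one of the points $P_n$, $P_\infty$, and let $\xi$ be
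the local parameter at $R$. Join $P^*$ to $P$ inside a small disc around $R$.
Then $S=\frac12\Omega(R)\,\xi+O(\xi^3)$ is an odd holomorphic function of
$\xi$. Writing $\Psi(\xi)=e^{S}\,(1,h)^t$, we see that the columns of $\Phi$
are $\sqrt{U/v}\;\Psi(\pm\xi)$. Hence
\begin{equation*}
\Phi\,C=\sqrt{U/v}\;\bigl(\Psi_{\rm even},\,\Psi_{\rm odd}\bigr),
\end{equation*}
where the two columns are the even and odd parts of $\Psi$.

Let $R=P_n$ and put $\lambda=1/\bigl(\phi(P_n)U(u_n)\bigr)\neq0$. By
\eqref{v_local} and \eqref{entries},
\begin{equation*}
h=h(P_n)+\lambda\xi+O(\xi^2),
\qquad
e^{S}=1+2A_{12}^{(n)}\lambda\xi+O(\xi^2).
\end{equation*}
Multiplying these expansions and using \eqref{beta_h}, we obtain the two
columns of $K_n$:
\begin{equation*}
\Psi=\begin{pmatrix}1\\ h(P_n)\end{pmatrix}
+\lambda\xi\begin{pmatrix}2A_{12}^{(n)}\\ 1+\beta_n\end{pmatrix}+O(\xi^2).
\end{equation*}
The function $\xi U/v$ is even, holomorphic and nonzero at $\xi=0$. Therefore
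\begin{equation*}
G_n=\sqrt{\xi U/v}\;\bigl(\Psi_{\rm even},\,\xi^{-1}\Psi_{\rm odd}\bigr)
\end{equation*}
is holomorphic in $\xi^2=u-u_n$, and $G_n(u_n)$ is a nonzero multiple of
$K_n\diag(1,\lambda)$. It satisfies
$\Phi\,C=G_n\diag(\xi^{-1/2},\xi^{1/2})=G_n\,(u-u_n)^T$.

Let $R=P_\infty$. Here $v/U=\xi^{-1}(1+O(\xi^2))$ and $V/U=O(\xi^2)$, so that
\begin{equation*}
h\,e^{S}
=\Bigl(\frac1{2\xi}-\frac{\Omega(P_\infty)}4+O(\xi)\Bigr)
\Bigl(1+\frac{\Omega(P_\infty)}2\,\xi+O(\xi^2)\Bigr)
=\frac1{2\xi}+O(\xi).
\end{equation*}
Thus $\Psi=\xi^{-1}(0,\frac12)^t+(1,0)^t+O(\xi)$. Therefore
\begin{equation*}
G_\infty=\sqrt{U/(\xi v)}\;\bigl(\Psi_{\rm even},\,\xi\,\Psi_{\rm odd}\bigr),
\end{equation*}
with the root equal to $1$ at $\xi=0$, is holomorphic in $\xi^2=1/u$ and equals
$\diag(1,\frac12)$ at $u=\infty$. It satisfies
$\Phi\,C=G_\infty\diag(\xi^{1/2},\xi^{-1/2})=G_\infty\,u^T$.
$\Box$

\medskip
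{\it Proof of Theorem \ref{thm_main}.} Let $\partial$ be the partial derivative
with respect to one of the independent variables $u,u_1,\dots,u_{2g+1}$. By
Lemma \ref{lemma_branches}, the matrix $\partial\Phi\,\Phi^{-1}$ is the same
for all branches, so it is a single-valued function of $u$. By Lemma
\ref{lemma_q} and \eqref{det}, it is holomorphic in
$\mathbb C\setminus\{u_1,\dots,u_{2g+1}\}$. Near $u_n$, Lemma
\ref{lemma_local} and \eqref{KTK} give
\begin{equation*}
\partial\Phi\,\Phi^{-1}
=\partial G_n\,G_n^{-1}+G_nTG_n^{-1}\,\frac{\partial(u-u_n)}{u-u_n}
=A^{(n)}\,\frac{\partial(u-u_n)}{u-u_n}+O(1),
\end{equation*}
because $D_n$ commutes with $T$. At infinity the same lemma gives
$\partial_u\Phi\,\Phi^{-1}=T/u+O(u^{-2})$. It also gives
$\partial_{u_k}\Phi\,\Phi^{-1}=\partial_{u_k}G_\infty\,G_\infty^{-1}=O(u^{-1})$,
because $G_\infty(\infty)$ does not depend on $\bu$. By Liouville's theorem,
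\begin{equation}
\label{Lax}
\frac{\partial\Phi}{\partial u}=\sum_{n=1}^{2g+1}\frac{A^{(n)}}{u-u_n}\,\Phi,
\qquad
\frac{\partial\Phi}{\partial u_k}=-\frac{A^{(k)}}{u-u_k}\,\Phi,
\qquad
\sum_{n=1}^{2g+1}A^{(n)}=T .
\end{equation}
The last equality is the statement about $A^{(\infty)}$. The first two,
together with $\partial_{u_k}\partial_u\Phi=\partial_u\partial_{u_k}\Phi$,
yield
\begin{equation*}
\sum_{n=1}^{2g+1}\frac{1}{u-u_n}\,\frac{\partial A^{(n)}}{\partial u_k}
=-\sum_{n\neq k}\frac{[A^{(k)},A^{(n)}]}{(u-u_k)(u-u_n)} .
\end{equation*}
The residues of this identity at $u=u_n$ for $n\neq k$, and at $u=u_k$, are
equations \eqref{Schlesinger}.
$\Box$

\section{Conclusion: back to elliptic curves}
\label{sect_elliptic}

The matrix $\Phi$ also explains the role of the zeros of $\Omega$. Let
$A(u)=\sum_nA^{(n)}/(u-u_n)$. From \eqref{det} and \eqref{Lax} we get, in any
genus,
\begin{equation}
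\label{A12}
A_{12}(u)=\Phi_{12}\,\partial_u\Phi_{11}-\Phi_{11}\,\partial_u\Phi_{12}
=\frac{2U}{v}\,\partial_uS=\frac{U}{v}\,\frac{\Omega}{du}.
\end{equation}
Away from the branch points, the zeros of $A_{12}(u)$ are thus the projections
of the zeros of $\Omega$.

Now let $g=1$ and $(u_1,u_2,u_3)=(0,1,x)$, and write $y_0=q_1$. In this case
$V=v(Q_1)$ and $\phi(P_\infty)=-2$, so
$\Omega=\bigl(V/U-\frac12\Omega(P_\infty)\bigr)\phi$. Hence
$2h(P_n)=\Omega(P_n)/\phi(P_n)$, and \eqref{entries} and \eqref{beta_h} become
\begin{equation*}
A_{12}^{(n)}=\frac{u_n-y_0}{4}\,\Omega(P_n)\,\phi(P_n),
\qquad
\beta_n=\frac{u_n-y_0}{4}\,\Omega(P_n)^2 .
\end{equation*}
This is the solution of the four-point Schlesinger system in Theorem 2 of
\cite{DS}; see also \cite{DS2}. For a four-point solution with eigenvalues
$\pm\frac14$ and $A^{(\infty)}=\diag(\frac14,-\frac14)$, the zero $y(x)$ of
$A_{12}(u)$, wherever it is defined and differs from $0,1,x,\infty$, satisfies
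the Painlev\'e VI equation with parameters
$(\frac18,-\frac18,\frac18,\frac38)$, see \cite{JM}. By \eqref{A12}, this zero
is the common projection of the two zeros of $\Omega$. We thus recover Theorem
1 of \cite{DS}, which for rational $c_1,c_2$ gives Hitchin's solutions
\cite{Hitchin} associated with the Poncelet polygons.

\end{document}
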